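\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }
\newcommand{\di}[1]{\langle #1\rangle}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\title{On near-integer distances in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for a typical norm on $\R^d$ and arbitrarily large $R$, the cube $[-R,R]^d$ contains $R^{d-1-\varepsilon}$ points whose distances are bounded away from the integers. The exponent $d-1$ is best possible, and for every norm we improve the trivial bound $R^{d-1}$ by a power of $\log R$. We also find the optimal exponent $\max\{1/2,1-1/p\}$ for the $\ell_p$ plane, which extends the Euclidean theorems of S\'ark\"ozy and Konyagin. The main new ingredient is a set of dimension close to $d-1$ in which the direction of a difference determines its order of magnitude, up to $d-1$ possibilities.
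\end{abstract}

\maketitle

\section{Introduction}

Let $\|\cdot\|$ be a norm on $\R^d$, $d\ge 2$, and write $\di{t}$ for the distance from $t\in\R$ to the nearest integer. For $\delta\in(0,1/2)$, call a set $A\subset\R^d$ {\em $\delta$-avoiding} if
\begin{equation}\label{eq:avoid}
\big\langle \|a-a'\| \big\rangle\ge\delta \quad\text{for all } a\neq a'\in A.
\end{equation}
Let $N(R,\delta)$ be the largest size of a $\delta$-avoiding subset of $[-R,R]^d$. How fast can $N(R,\delta)$ grow when $\delta$ is fixed?

For the Euclidean plane the question is due to Erd\H{o}s, who conjectured that $N(R,\delta)$ is unbounded but is $o(R)$; see \cite{EG, GM}. Graham proved the first assertion for $\delta\le 1/10$, and S\'ark\"ozy \cite{Sar1} proved the second in the form $N(R,\delta)\lesssim R/\log\log R$. S\'ark\"ozy \cite{Sar2} then constructed $\delta$-avoiding sets of size $R^{1/2-\varepsilon}$ for $\delta$ small in terms of $\varepsilon$. Konyagin \cite{Kon} showed that this exponent is optimal by proving $N(R,\delta)\lesssim R^{1/2}$. Erd\H{o}s and S\'ark\"ozy \cite{ES} asked about higher dimensions, and in particular whether the growth can be superlinear. Recently Goenka and Moore \cite{GM} proved that $N(R,\delta)\lesssim R^{d/2}$ in Euclidean $\R^d$. They also gave examples of size $R^{1-\varepsilon}$ for $d=3$ and of linear size for $d\ge4$.

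Distance problems of this kind have long been studied for other norms as well. For unit and distinct distances, the behaviour of typical norms is described by Matou\v{s}ek \cite{Mat} and Alon, Buci\'c and Sauermann \cite{ABS}. Here a property holds for a {\em typical} norm if the exceptional norms form a meagre set. For condition (\ref{eq:avoid}) and a general norm, the only earlier estimate we know of is the pigeonhole bound
\begin{equation}\label{eq:trivial}
N(R,\delta)\lesssim R^{d-1},
\end{equation}
which holds because a thin tube contains boundedly many points of $A$. The Euclidean results suggest that (\ref{eq:trivial}) should be far from the truth. We show that its exponent is sharp in every dimension.

\begin{theorem}\label{thm:lower}
For every $d\ge2$ and $\varepsilon>0$ there is $\delta=\delta(d,\varepsilon)>0$ such that a typical norm on $\R^d$ satisfies $N(R,\delta)\ge R^{d-1-\varepsilon}$ for an unbounded set of values of $R$.
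\end{theorem}

One cannot ask for all large $R$ here: a typical norm also satisfies $N(R,\delta)\le\log R$ for an unbounded set of $R$ (see the end of Section \ref{sec:lower}). The bound (\ref{eq:trivial}) itself is never attained, so Erd\H{o}s's $o(R)$ conjecture holds in every normed plane.

\begin{theorem}\label{thm:upper}
For every norm on $\R^d$, every $\delta\in(0,1/2)$ and $R\ge2$ we have
\[
N(R,\delta)\lesssim R^{d-1}(\log R)^{-\delta/400}.
\]
\end{theorem}

In particular, a norm on $\R^d$ with $\limsup_{R\to\infty} N(R,\delta)/R=\infty$ for some $\delta>0$ exists if and only if $d\ge3$. The question of Erd\H{o}s and S\'ark\"ozy concerns the Euclidean norm, and we make no claim about that case.

In the plane, all exponents between the Euclidean value $1/2$ and the extremal value $1$ occur, and they occur for classical norms.

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$ and $\kappa=\max\{1/2,\,1-1/p\}$. For the $\ell_p$ norm on $\R^2$ we have $N(R,\delta)\lesssim R^{\kappa}$ for all $\delta\in(0,1/2)$ and $R\ge1$. For every $\varepsilon>0$ there is $\delta>0$ such that $N(R,\delta)\gtrsim R^{\kappa-\varepsilon}$ for all $R\ge 1$.
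\end{theorem}

We now outline the proof of Theorem \ref{thm:lower}. S\'ark\"ozy's example is the graph of a function $\varphi$ with $|\varphi(t)-\varphi(t')|\sim|t-t'|^{1/2}$ on a Cantor set of integers. Goenka and Moore \cite{GM} develop this idea using snowflake embeddings. The slope of a chord of such a graph determines the order of magnitude of its length. Since $\varphi$ is injective, a graph of this kind with one extra coordinate has only $O(R)$ points. We use instead the graph of $\varphi_1(t_1)+\dots+\varphi_{d-1}(t_{d-1})$, where the $\varphi_k$ have distinct H\"older exponents close to $1$. The summands may cancel, and we need two further observations:
\begin{itemize}
\item[(i)] Two summands can cancel only when the corresponding coordinates are in a ratio that reveals the scale. So each direction is compatible with at most $d-1$ scales.
\item[(ii)] If the Cantor sets are built in rapidly increasing bases, then a single linear form can be kept away from the integers at all of these scales at once.
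\end{itemize}
A small perturbation of any given norm then realizes these linear forms modulo $1$.

The proof of Theorem \ref{thm:upper} counts pairs of points in strips and averages over the slope. This is the energy method behind Marstrand's projection and slicing theorems \cite{Mar, Kau}; a discretized version was applied to sets with restricted distances by Zakharov \cite{Zak}. The upper bound in Theorem \ref{thm:lp} is Konyagin's positivity argument \cite{Kon}, applied separately to each dyadic range of slopes.

We write $U\lesssim V$ or $U=O(V)$ if $|U|\le CV$, and $U\sim V$ if $U\lesssim V\lesssim U$. Unless stated otherwise, $C$ may depend on $d$, $\delta$, $\varepsilon$ and the norm. The Euclidean norm is denoted by $|\cdot|$, and $e(t)=e^{2\pi i t}$.

\section{Preliminaries}

We begin with the pigeonhole argument behind (\ref{eq:trivial}); compare \cite[Section 2]{GM}.

\begin{lemma}\label{lem:tube}
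Let $A\subset \R^d$ be $\delta$-avoiding and let $h\ge1$. Then $A$ has $O(h^{d-1})$ points within Euclidean distance $h$ of any line.
\end{lemma}

\begin{proof}
There are $O(h^{d-1})$ parallel lines such that every point of the tube is within $\|\cdot\|$-distance $\delta/8$ of one of them. Write the points of $A$ near one such line as $z+t_iu+w_i$, where $\|u\|=1$ and $\|w_i\|\le\delta/8$. The distance between two of them differs from $|t_i-t_j|$ by at most $\delta/4$. Hence $\di{t_i-t_j}\ge\delta/2$ for $i\ne j$, and there are at most $2/\delta$ such points.
\end{proof}

The next lemma is a version of S\'ark\"ozy's digit construction \cite{Sar2} with an arbitrary exponent.

\begin{lemma}\label{lem:digits}
Let $\theta\in(0,1)$, and let $B$ be an integer such that $D=B^\theta$ satisfies $4\le D\le B/2$. For every $X\ge B$ there are a set $E\subset\Z\cap[0,X]$ with $|E|\ge (X/B)^{\theta-\log 4/\log B}$ and a function $\varphi:E\to[0,X]$ such that for all $t,t'\in E$,
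\begin{equation}\label{eq:holder}
B^{-1}|t-t'|^\theta\le|\varphi(t)-\varphi(t')|\le B|t-t'|^\theta,
\end{equation}
\begin{equation}\label{eq:gap}
\di{B^{-\nu}(t-t')}\le D/B\quad\text{for every }\nu\in\Z.
\end{equation}
If $D$ is an integer then $\varphi$ is integer-valued.
\end{lemma}

\begin{proof}
Put $J=\lfloor\log X/\log B\rfloor$. Let $E$ consist of the numbers $t=\sum_{0\le j<J}a_jB^j$ with integer digits $0\le a_j\le D/2-1$, and set $\varphi(t)=\sum_j a_jD^j$. There are at least $D/4$ digits and $B^J>X/B$, which gives the bound on $|E|$.

Suppose that $t\neq t'$ and that $j$ is the highest position where their digits differ. For $G\in\{B,D\}$ we have $\sum_{i<j}(D/2-1)G^i\le G^j/2$. Therefore
\[
B^j/2\le|t-t'|\le DB^j,\qquad D^j/2\le|\varphi(t)-\varphi(t')|\le D^{j+1}.
\]
The first estimate shows that $|t-t'|^\theta$ also lies in $[D^j/2,D^{j+1}]$. Since $2D\le B$, we get (\ref{eq:holder}).

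For $\nu\le0$ the number in (\ref{eq:gap}) is an integer. For $\nu\ge1$, the difference $t-t'$ is congruent modulo $B^\nu$ to $\sum_{i<\nu}(a_i-a_i')B^i$, which has absolute value at most $DB^{\nu-1}$.
\end{proof}

We measure the distance between two norms by $\max_{|v|=1}\big|\|v\|-\|v\|'\big|$. The norms form an open subset of the complete metric space of seminorms, so they form a Baire space. The following proposition says that, at the cost of a dilation, we may prescribe a norm modulo $1$ independently in different directions.

\begin{prop}\label{prop:norm}
Fix a norm $\|\cdot\|_0$ and $\gamma\in(0,1)$. Let $P\subset\Z^d$ be finite and let $\eta\in(0,1)$. Suppose that for each unit vector $\omega$ there is $\alpha_\omega\in\R^d$ such that
\begin{equation}\label{eq:phase}
\di{\alpha_\omega\cdot v}\ge\delta\quad\text{for all nonzero }v\in P-P\text{ with }\Big|\frac{v}{|v|}-\omega\Big|\le\frac\eta2.
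\end{equation}
Then there are a positive integer $Q\lesssim\eta^{-2}$ and a norm within distance $2\gamma$ of $\|\cdot\|_0$ for which the dilate $QP$ is $\delta$-avoiding. The implied constant depends only on $d$, $\gamma$ and $\|\cdot\|_0$.
\end{prop}

\begin{proof}
Put $\|v\|_1=\|v\|_0+\gamma|v|$ and $L=\max_{|v|=1}\|v\|_1$. For a unit vector $\omega$, choose $u_\omega$ with $u_\omega\cdot\omega=\|\omega\|_0$ and $u_\omega\cdot v\le\|v\|_0$ for all $v$. Let $g_\omega=u_\omega+\gamma\omega$. Then $|g_\omega|\le L$ and $g_\omega\cdot\omega=\|\omega\|_1$. For unit vectors $v$ we have $\omega\cdot v=1-|v-\omega|^2/2$, and so
\begin{equation}\label{eq:support}
\|v\|_1-2L|v-\omega|\le g_\omega\cdot v\le\|v\|_1-\frac\gamma2|v-\omega|^2.
\end{equation}

Let $C=2L+d$ and $Q=\lceil16C/(\gamma\eta^2)\rceil$, and let $\Omega$ be a finite $1/Q$-net of the unit sphere. For each $\omega\in\Omega$ pick $\xi_\omega\in Q^{-1}(\alpha_\omega+\Z^d)$ with $|\xi_\omega-g_\omega|\le d/Q$. Define
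\[
\|v\|=\max_{\omega\in\Omega}|\xi_\omega\cdot v|.
\]
By (\ref{eq:support}), applied to $\pm v$, we have $\big|\|v\|-\|v\|_1\big|\le C/Q<\gamma$ for $|v|=1$. So $\|\cdot\|$ is a norm within distance $2\gamma$ of $\|\cdot\|_0$.

Take a nonzero $v\in P-P$. After replacing $v$ by $-v$ if necessary, we have $\|v\|=\xi_\omega\cdot v$ for some $\omega\in\Omega$. For $\hat v=v/|v|$, the upper bound in (\ref{eq:support}) gives
\[
\|\hat v\|_1-\frac CQ\le\xi_\omega\cdot\hat v\le\|\hat v\|_1-\frac\gamma2|\hat v-\omega|^2+\frac dQ.
\]
Hence $|\hat v-\omega|^2\le4C/(\gamma Q)\le\eta^2/4$. Since $v\in\Z^d$, we have $\|Qv\|=Q\xi_\omega\cdot v\equiv\alpha_\omega\cdot v\pmod1$, and (\ref{eq:phase}) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Put $m=d-1$ and fix an integer $q\ge2m$. Define
\[
\theta_k=1-k/q\quad(0\le k\le m),
\]
so that $1/2\le\theta_k\le1$. Let $B_0=1$ and $\beta_1=100$, and for $1\le k\le m$ put
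\[
B_k=\beta_k^{\,q},\qquad \Lambda_k=B_k^{4q},\qquad \delta_k=\frac1{4B_k^2\Lambda_k^2},\qquad \beta_{k+1}=B_k^{10q}.
\]
These numbers depend only on $d$ and $q$. Their rapid growth gives
\begin{equation}\label{eq:growth}
\sum_{0\le i<k}B_i\le B_k,\qquad\sum_{l>k}\frac1{\beta_l}\le\frac{\delta_k}2,\qquad \sum_{l>k}\frac2{B_l^{3}}\le\frac1{10B_k}
\end{equation}
for $1\le k\le m$, and the last inequality also holds for $k=0$.

Let $X$ be large in terms of $d$ and $q$. Apply Lemma \ref{lem:digits} with $(\theta,B)=(\theta_k,B_k)$ to obtain $E_k$ and $\varphi_k$ for $1\le k\le m$. Here $D=\beta_k^{q-k}$ is an integer and $D/B\le1/\beta_k$. Set
\[
P=\Big\{\Big(t_1,\dots,t_m,\ \sum_{k=1}^m\varphi_k(t_k)\Big):\ t_k\in E_k\Big\}\subset\Z^d\cap[0,mX]^d.
\]
Since $\log4/\log B_k\le1/q$, we have
\begin{equation}\label{eq:size}
|P|\gtrsim X^{m-m(m+1)/q}.
\end{equation}
In this section the implied constants may depend on $q$. We will verify (\ref{eq:phase}) with $\eta=X^{-4m/q}$ and $\delta=\delta_m/2$.

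It is convenient to give the last coordinate the index $0$. Fix a unit vector $\omega=(\omega_1,\dots,\omega_m,\omega_0)$ and define
\[
w_k=\max\{|\omega_k|,\eta\},\qquad H_k(t)=(w_kt)^{\theta_k}\qquad(0\le k\le m,\ t>0).
\]
For a difference of length $t$ and direction $\omega$, the quantity $H_k(t)$ predicts the increment of $\varphi_k$, and $H_0(t)$ predicts the sum of these increments. For $1\le k\le m$, the function
\[
G_k(t)=\max_{0\le i<k}H_i(t)/H_k(t)
\]
is a maximum of power functions with exponents in $[1/q,1]$. So there is a unique $r_k=r_k(\omega)>0$ with $G_k(r_k)=1$, and
\begin{equation}\label{eq:G}
\begin{aligned}
G_k(t)&\ge B_k^4&&\text{if }t\ge\Lambda_kr_k,\\
G_k(t)&\le \Lambda_k&&\text{if }t\le\Lambda_kr_k,\\
G_k(t)&\le B_k^{-4}&&\text{if }t\le r_k/\Lambda_k.
\end{aligned}
\end{equation}
The numbers $r_1,\dots,r_m$ are the only scales at which $P$ can have a difference in direction $\omega$:

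\begin{lemma}\label{lem:scale}
Let $v=(x_1,\dots,x_m,x_0)\in P-P$ be nonzero, put $r=|v|$, and suppose that $|v/r-\omega|\le\eta/2$. Then there is an index $1\le k\le m$ with $r\le\Lambda_kr_k$. The largest such $k$ satisfies
\[
r\ge r_k/\Lambda_k\qquad\text{and}\qquad|x_k|\ge2\eta r.
\]
\end{lemma}

\begin{proof}
Write $H_i=H_i(r)$ and $H=\max_{0\le i\le m}H_i$. Put $y_0=-x_0$, and for $i\ge1$ let $y_i$ be the increment of $\varphi_i$ corresponding to $x_i$. By the definition of $P$ and (\ref{eq:holder}),
\begin{equation}\label{eq:sum}
\sum_{i=0}^my_i=0,\qquad B_i^{-1}|x_i|^{\theta_i}\le|y_i|\le B_i|x_i|^{\theta_i}\quad(0\le i\le m).
\end{equation}
Since $|x_i|\le2w_ir$, we always have
\begin{equation}\label{eq:yup}
|y_i|\le2B_iH_i.
\end{equation}

Next we show that a reverse inequality holds for the large terms. We have $1\le r\lesssim X$, and some $w_i$ is at least $d^{-1/2}$, so $H\gtrsim r^{\theta_m}$. If $|x_i|<2\eta r$ then $w_i\le3\eta$, and therefore
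\[
H_i\le(3\eta)^{1/2}r\lesssim X^{-2m/q}\,r^{m/q}\,r^{\theta_m}\lesssim X^{-m/q}H.
\]
If instead $|x_i|\ge2\eta r$ then $w_ir\le2|x_i|$. As $X$ is large, we conclude that
\begin{equation}\label{eq:ylow}
H_i\ge H/\Lambda_m\quad\Longrightarrow\quad|x_i|\ge2\eta r\ \text{ and }\ |y_i|\ge\frac{H_i}{2B_i}.
\end{equation}

Let $k$ be the largest index with $r\le\Lambda_kr_k$, and let $k=0$ if there is none. For $l>k$, (\ref{eq:G}) gives $H_l\le B_l^{-4}\max_{i<l}H_i$. Thus $H=\max_{i\le k}H_i$, and (\ref{eq:yup}) and (\ref{eq:growth}) imply
\begin{equation}\label{eq:tail}
\sum_{l>k}|y_l|\le\frac H{10B_k}.
\end{equation}
If $k=0$ then $H=H_0$, so $|y_0|\ge H/2$ by (\ref{eq:ylow}). Together with (\ref{eq:tail}), this contradicts $\sum y_i=0$. Hence $k\ge1$.

Suppose that $r<r_k/\Lambda_k$. By (\ref{eq:G}) we have $H_i\le B_k^{-4}H_k$ for $i<k$, so $H=H_k$. Then (\ref{eq:ylow}) gives $|y_k|\ge H/(2B_k)$. On the other hand, (\ref{eq:sum}), (\ref{eq:yup}) and (\ref{eq:tail}) give
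\[
|y_k|\le2B_k^{-4}H\sum_{i<k}B_i+\frac H{10B_k}\le\frac{2H}{B_k^3}+\frac H{10B_k}<\frac H{2B_k},
\]
a contradiction.

Finally, $r\le\Lambda_kr_k$ implies $G_k(r)\le\Lambda_k$, and so $H_k\ge H/\Lambda_k$. By (\ref{eq:ylow}) we get $|x_k|\ge2\eta r$.
\end{proof}

We now define $\alpha_\omega=(\alpha_1,\dots,\alpha_m,0)$. For $1\le i\le m$ put $\rho_i=\max_{l\ge i}\Lambda_lr_l$, and let $\nu_i$ be the integer with
\[
2B_iw_i\rho_i\le B_i^{\nu_i}<2B_i^2w_i\rho_i.
\]
Set $\alpha_i=\operatorname{sgn}(\omega_i)B_i^{-\nu_i}$ if $|\omega_i|>\eta$, and $\alpha_i=0$ otherwise. This vector depends on $\omega$ but not on any particular difference $v$.

Let $v$, $r$ and $k$ be as in Lemma \ref{lem:scale}. We estimate the terms of $\alpha_\omega\cdot v$ in three groups.

First let $i\le k$, so that $\rho_i\ge r$. If $\alpha_i\neq0$ then $x_i$ and $\omega_i$ have the same sign. Using $|x_i|\le2w_ir$ we get
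\[
0\le\alpha_ix_i\le1/B_i.
\]

Next consider $i=k$. By the maximality of $k$ we have $\rho_k=\Lambda_kr_k\le\Lambda_k^2r$. The bound $|x_k|\ge2\eta r$ implies $|\omega_k|>\eta$ and $|x_k|\ge w_kr/2$. Hence
\[
\alpha_kx_k\ge\frac{w_kr/2}{2B_k^2w_k\rho_k}\ge\delta_k.
\]

Finally, for $l>k$ the term $\alpha_lx_l$ may be large, but (\ref{eq:gap}) gives $\di{\alpha_lx_l}\le1/\beta_l$.

So $\sum_{i\le k}\alpha_ix_i\in[\delta_k,1/2]$, while by (\ref{eq:growth}) the sum of the remaining terms is within $\delta_k/2$ of an integer. It follows that $\di{\alpha_\omega\cdot v}\ge\delta_k/2\ge\delta_m/2$. This proves (\ref{eq:phase}).

It remains to apply the Baire category argument. We may assume $\varepsilon<1$. Choose $q$ so large that
\[
\frac{m-m(m+1)/q}{1+8m/q}>m-\varepsilon,
\]
and put $\delta=\delta_m/4$. For a positive integer $R_0$, let $U(R_0)$ be the set of norms for which there are $R\ge R_0$ and a finite set $A\subset[-R,R]^d$ such that $|A|\ge R^{m-\varepsilon}$ and $\di{\|a-a'\|}>\delta$ for all $a\ne a'\in A$. The set $U(R_0)$ is open, since only finitely many strict inequalities are involved.

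To see that it is dense, fix $\|\cdot\|_0$ and $\gamma$. Proposition \ref{prop:norm} gives a norm within $2\gamma$ of $\|\cdot\|_0$ and an integer $Q\lesssim X^{8m/q}$ such that $A=QP$ is $2\delta$-avoiding. This set lies in $[-R,R]^d$ with $R=mQX\lesssim X^{1+8m/q}$. By (\ref{eq:size}) and the choice of $q$, we have $R\ge R_0$ and $|A|\ge R^{m-\varepsilon}$ once $X$ is large enough. Thus $\bigcap_{R_0}U(R_0)$ is comeagre, which proves the theorem.

\parag{Remark.} For a polytopal norm $\|v\|=\max_{1\le j\le f}|\xi_j\cdot v|$, applying the pigeonhole principle to $(\xi_j\cdot a)_j\in(\R/\Z)^f$ gives $N(R,\delta/2)\le\lceil2/\delta\rceil^f$ for all $R$. Fix $R\ge R_0$ with $\log R\ge\lceil2/\delta\rceil^f$. Then every sufficiently close norm satisfies $N(R,\delta)\le\log R$. Polytopal norms are dense, so a typical norm satisfies $N(R,\delta)\le\log R$ for an unbounded set of $R$.

\section{Proof of Theorem \ref{thm:upper}}

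We will show that in every normed plane
\begin{equation}\label{eq:plane}
N(R,\delta)\lesssim R(\log R)^{-\delta/200}.
\end{equation}
This implies the theorem. Indeed, cover $[-R,R]^d$ by $O(R^{d-2})$ sets of the form $[-R,R]^2\times K$, where $K$ is a cube of $\|\cdot\|$-diameter at most $\delta/2$. The part of a $\delta$-avoiding set lying in one of them projects injectively onto a $\delta/2$-avoiding subset of the plane $\R^2\times\{0\}$.

So let $A\subset[-R,R]^2$ be $\delta$-avoiding and put $n=|A|$. By a {\em pair} we mean an element $(a,a')\in A^2$. We write $v=a-a'=(x,y)$ and $|v|_\infty=\max\{|x|,|y|\}$. Consider the tail of the $1$-energy of $A$,
\[
T(r)=\sum_{\text{pairs}:\ |v|_\infty>r}\frac1{|v|_\infty}.
\]

\begin{lemma}\label{lem:energy}
If $J\subset\R$ is an interval of length $\rho$, then the sum of $1/|x|$ over all pairs with $y/x\in J$ and $|x|\ge1/\rho$ is $O(\rho n)$. In particular, $T(1)\lesssim n$.
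\end{lemma}

\begin{proof}
For each such pair, the set of $s\in J$ with $|y-sx|\le1$ has measure at least $1/|x|$. By Lemma \ref{lem:tube}, for each $s$ there are $O(n)$ pairs with $|y-sx|\le1$. Integrating over $s\in J$ proves the first claim. For the second, take $J=[-1,1]$ and then interchange the coordinates.
\end{proof}

The main point is that a fixed proportion of $T(r)$ comes from distances below $r^7$.

\begin{prop}\label{prop:decay}
For all $r\ge3$ we have $T(r^7)\le(1-\delta/100)\,T(r)+O(n/r)$.
\end{prop}

\begin{proof}
Put $h=r^2$, $\tau=h^{-2}$ and $k=\lceil2/\delta\rceil$. The function $F(s)=\|(1,s)\|$ is convex and Lipschitz, so its right derivative $F'$ is nondecreasing and bounded. Define the linear forms
\begin{equation}\label{eq:gs}
g_s(x,y)=xF(s)+F'(s)(y-sx).
\end{equation}
For $x>0$ we have $\|v\|=xF(y/x)$, and convexity gives
\begin{equation}\label{eq:breg}
0\le\|v\|-g_s(v)\le\big(F'(y/x)-F'(s)\big)(y-sx).
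\end{equation}

Call $s$ {\em bad} if $F'(s+\tau)-F'(s-\tau)>\delta/(2h)$, and {\em good} otherwise. A $2\tau$-separated set of bad slopes has $O(h)$ elements. So the closed $\tau$-neighbourhood of the set of bad slopes is covered by $O(h)$ intervals of length $6\tau$. By Lemma \ref{lem:energy}, the sum of $1/|x|$ over the pairs with $|x|>h^3$ and with $y/x$ in this neighbourhood is $O(h\tau n)=O(n/h)$.

Fix a good slope $s$. If a pair satisfies $|y-sx|\le h$ and $x>h^3$, then $|y/x-s|\le\tau$. By (\ref{eq:breg}) we get $|\|v\|-g_s(v)|\le\delta/2$, and hence $\di{g_s(v)}\ge\delta/2$. Replacing $v$ by $-v$ gives the same conclusion when $x<-h^3$.

Split $A$ into the sets $A_j=\{a\in A: jh\le a_2-sa_1<(j+1)h\}$. Split each $A_j$ further into sets $A_{j,1},\dots,A_{j,k}$, according to which of $k$ equal half-open arcs of $\R/\Z$ contains $g_s(a)$. By the previous paragraph, every pair inside one set $A_{j,c}$ has $|x|\le h^3$. So the Cauchy--Schwarz inequality yields
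\begin{equation}\label{eq:cs}
\begin{aligned}
\#\{\text{pairs}:|y-sx|\le h\}&\le3\sum_j|A_j|^2\le3k\sum_{j,c}|A_{j,c}|^2\\
&\le3k\,\#\{\text{pairs}:|y-sx|\le h,\ |x|\le h^3\}.
\end{aligned}
\end{equation}

We integrate (\ref{eq:cs}) over the good $s\in[-2,2]$. Consider a pair with $|y|\le|x|$ and $|x|>3h^3$ whose slope is not within $\tau$ of a bad slope. It contributes $2h/|x|$ to the integral of the left-hand side.

A pair counted on the right-hand side has $|v|_\infty\le3h^3$. It is counted for a set of $s$ of measure at most $\min\{4,12h/|v|_\infty\}$. This is clear if $|v|_\infty\le3h$; otherwise $|y|\le2|x|+h$ forces $|x|\ge|v|_\infty/3$, and the measure is at most $2h/|x|$. By Lemma \ref{lem:tube} there are $O(rn)$ pairs with $|v|_\infty\le r$. So the integral of the right-hand side is at most
\[
36kh\big(T(r)-T(3h^3)\big)+O(rn).
\]

Divide by $2h$ and add the contribution of the slopes near bad ones. Repeating the argument with the coordinates interchanged, we obtain
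\[
T(3h^3)\le36k\big(T(r)-T(3h^3)\big)+O(n/r).
\]
Since $36k+1\le100/\delta$ and $3h^3\le r^7$, the proposition follows.
\end{proof}

Let $r_j=3^{7^j}$ and $\mu=1-\delta/100$. The series $\sum_j\mu^{-j}/r_j$ converges, so Lemma \ref{lem:energy} and Proposition \ref{prop:decay} give $T(r_j)\lesssim\mu^jn$. As $T$ is nonincreasing and $\log7<2$, we deduce that
\[
T(r)\lesssim n(\log r)^{-\delta/200}\qquad(r\ge3).
\]
All pairs satisfy $|v|_\infty\le2R$, and only $O(R^{1/2}n)$ of them satisfy $|v|_\infty\le R^{1/2}$. We may assume $R\ge9$, and then
\[
n^2\le2R\,T(R^{1/2})+O(R^{1/2}n)\lesssim nR(\log R)^{-\delta/200}.
\]
This proves (\ref{eq:plane}).

\section{Proof of Theorem \ref{thm:lp}}

In this section $\|\cdot\|$ is the $\ell_p$ norm on $\R^2$.

We start with the lower bound. Let $u=\max\{2,p\}$, so that $\kappa=1-1/u$. If $p\ge2$, take $f_1=(1,0)$ and $f_2=(0,1)$. If $p<2$, take $f_1=2^{-1/p}(1,1)$ and $f_2=2^{-1/p}(1,-1)$. In both cases, Taylor expansion and strict convexity give
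\begin{equation}\label{eq:taylor}
\|f_1+tf_2\|-1\sim|t|^u\qquad(|t|\le1).
\end{equation}
Apply Lemma \ref{lem:digits} with $\theta=\kappa$ and with $B$ so large that $\log4/\log B\le\varepsilon$. For a small $c\in(0,1/B)$ consider
\[
A=\{tf_1+c\,\varphi(t)f_2:\ t\in E\}.
\]
Up to sign, a nonzero difference has the form $xf_1+cyf_2$, where $x$ is a positive integer and $B^{-1}x^\kappa\le|y|\le Bx^\kappa$. In particular $|cy/x|\le 1$. By (\ref{eq:taylor}), its norm exceeds $x$ by a quantity comparable to $c^u|y|^u/x^{u-1}$, which lies in $[c^uB^{-u},c^uB^u]$. So for $c$ small enough the excess lies in $[\delta,1/2]$, with $\delta>0$ independent of $X$. The set $A$ has $\gtrsim X^{\kappa-\varepsilon}$ points and lies in $[-2X,2X]^2$, which proves the lower bound.

For the upper bound, the case $p=2$ is Konyagin's theorem \cite{Kon}, so we assume $p\ne2$. We need his trigonometric lemma, for which we include a short proof.

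\begin{lemma}[{\cite[Lemma 1]{Kon}}]\label{lem:trig}
For every $\delta\in(0,1/2)$ there are finitely many numbers $c_1,\dots,c_M\ge0$ such that $\sum_kc_k\cos(2\pi kt-\pi/4)\le-1$ whenever $\di t\ge\delta$.
\end{lemma}

\begin{proof}
As $z\to1$ from below, we have
\[
\sum_{k\ge1}kz^ke(kt)=\frac{z\,e(t)}{(1-z\,e(t))^2}\longrightarrow-\frac1{4\sin^2\pi t}
\]
uniformly on $\di t\ge\delta$. Multiply by $e(-1/8)$ and take real parts. Then fix $z$ close to $1$, truncate the series and rescale.
\end{proof}

Let $A\subset[-R,R]^2$ be $\delta$-avoiding. We keep the notation $n$, $v=(x,y)$, $F$ and $g_s$ from the previous section; now $F(s)=(1+s^p)^{1/p}$ for $s>0$.

\begin{prop}\label{prop:sector}
For $R^{-1/p}\le\sigma\le1$, there are $O(nR^{1/2}\sigma^{1-p/2})$ pairs with $y/x\in[\sigma/2,\sigma]$.
\end{prop}

\begin{proof}
Fix a smooth function $\chi\ge0$ supported in $[1/4,2]$ with $\chi=1$ on $[1/2,1]$. For $1\le k\le M$ put
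\[
K_k(v)=\int\chi(t)\cos\big(2\pi k\,g_{\sigma t}(v)\big)\,dt.
\]
Since the forms $g_s$ are linear,
\begin{equation}\label{eq:pos}
\sum_{\text{pairs}}K_k(v)=\int\chi(t)\Big|\sum_{a\in A}e\big(k\,g_{\sigma t}(a)\big)\Big|^2dt\ge0.
\end{equation}
By (\ref{eq:gs}), the phase $\psi(t)=g_{\sigma t}(v)$ satisfies
\[
\psi'(t)=W(t)(\sigma^{p-1}y-t\sigma^px),
\]
where
\[
W(t)=\sigma^{2-p}F''(\sigma t)=(p-1)t^{p-2}(1+\sigma^pt^p)^{1/p-2}.
\]
On $[1/8,4]$ we have $W\sim1$, and each derivative of $W$ is bounded, uniformly in $\sigma$. Put $\lambda(v)=\max\{\sigma^p|x|,\sigma^{p-1}|y|\}$. Then every derivative of $\psi$ of positive order is $O(\lambda(v))$ on this interval.

Suppose that $\lambda(v)\ge1$. As $K_k$ is even, we may assume $x\ge0$. Let $t_0=y/(\sigma x)$ when $x>0$. If $x=0$ or $t_0\notin[1/8,4]$, then $|\psi'|\gtrsim\lambda(v)$ on the support of $\chi$, and two integrations by parts give $K_k(v)=O(\lambda(v)^{-2})$. Otherwise $|\psi'(t)|\sim\lambda(v)|t-t_0|$ on $[1/8,4]$, and
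\[
\psi(t_0)=\|v\|,\qquad\psi''(t_0)=-W(t_0)\sigma^px.
\]
The stationary phase formula \cite[Theorem 7.7.5]{Hor} then gives, uniformly in $\sigma$ and $v$,
\[
\int\chi\,e(k\psi)=\frac{\chi(t_0)}{(k|\psi''(t_0)|)^{1/2}}\,e\big(k\psi(t_0)-1/8\big)+O(\lambda(v)^{-3/2}).
\]
In all cases with $\lambda(v)\ge1$ we therefore have
\[
K_k(v)=k^{-1/2}\,b(v)\cos(2\pi k\|v\|-\pi/4)+O(\lambda(v)^{-3/2}),
\]
where $b(v)\ge0$ does not depend on $k$. Moreover $b(v)\gtrsim(\sigma^pR)^{-1/2}$ for pairs with $y/x\in[\sigma/2,\sigma]$.

Multiply (\ref{eq:pos}) by $c_kk^{1/2}$ and sum over $k$. Use Lemma \ref{lem:trig} for the pairs with $\lambda(v)\ge1$, and the bound $K_k=O(1)$ for the others. This gives
\[
\sum_{\text{pairs}:\ \lambda(v)\ge1}b(v)\lesssim\sum_{\text{pairs}}\min\{1,\lambda(v)^{-3/2}\}.
\]
A pair with $\lambda(v)\le2^j$ has $|y|\le2^j\sigma^{1-p}$. By Lemma \ref{lem:tube}, there are $O(2^j\sigma^{1-p}n)$ such pairs for each $j\ge0$. Hence the right-hand side is $O(\sigma^{1-p}n)$. So the number of pairs with $y/x\in[\sigma/2,\sigma]$ is
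\[
\lesssim(\sigma^pR)^{1/2}\sigma^{1-p}n+\sigma^{1-p}n,
\]
where the last term accounts for the pairs with $\lambda(v)<1$. Since $\sigma^pR\ge1$, the first term dominates.
\end{proof}

Pairs with $0\le y\le R^{-1/p}x$ satisfy $|y|\le2R^{1-1/p}$, so there are $O(nR^{1-1/p})$ of them by Lemma \ref{lem:tube}. Sum Proposition \ref{prop:sector} over dyadic $\sigma\in[R^{-1/p},1]$. The sum is geometric. It is $O(nR^{1/2})$ for $p<2$ and $O(nR^{1-1/p})$ for $p>2$. Thus there are $O(nR^\kappa)$ pairs with $0\le y\le x$. The symmetries of the $\ell_p$ norm give the same bound in the other seven octants. So $n^2\lesssim nR^\kappa$, which completes the proof.

\parag{Remark.} In Theorems \ref{thm:lower} and \ref{thm:lp}, as in S\'ark\"ozy's theorem, $\delta$ tends to $0$ with $\varepsilon$. We do not know whether for each fixed $\delta$ the logarithmic saving in Theorem \ref{thm:upper} can be replaced by a power of $R$. For $d\ge3$ we also do not know whether some norm attains the bound of Theorem \ref{thm:lower} for all large $R$. Products of the sets from Theorem \ref{thm:lp}, in the $\ell_\infty$-sum of $\lfloor d/2\rfloor$ copies of the $\ell_p$ plane, give $R^{\lfloor d/2\rfloor\kappa-\varepsilon}$ points for all large $R$.

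\end{document}
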